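\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\tth}{t\bar tH}
\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\T}{\mathbf T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\nn}{\nonumber}

\title{Associated $\tth$ production at threshold:\\
the N$^3$LL soft gluon exponent and the singular NNLO terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the soft gluon exponent for $pp\to\tth$ at the absolute production
threshold to next-to-next-to-next-to-leading logarithmic (N$^3$LL) accuracy.
The three-loop wide-angle coefficient is given in closed form. Unlike the lower
orders, it depends on the initial state and distinguishes the two colour octets of
gluon fusion. For the dominant, symmetric octet we reduce the entire three-loop
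soft function to two known functions. We also combine soft and Coulomb resummation
at NNLL and obtain all terms of the NNLO correction that are singular at threshold
relative to the Born cross section.
\end{abstract}

\section{Introduction}

The rate of $pp\to\tth$ measures the top-quark Yukawa coupling at tree level. The
process was observed in 2018~\cite{obs}, and the data expected from the
high-luminosity LHC call for predictions at the per-cent level.

The NLO QCD corrections were computed in~\cite{NLO}. NNLO predictions were obtained
with approximate two-loop amplitudes~\cite{NNLO}, and direct calculations of these
amplitudes are now appearing~\cite{twoloop}. Soft gluon resummation for this process
began with Kulesza, Motyka, Stebel and Theeuwes~\cite{KMST}. They reached NLL
accuracy at the absolute threshold,
\[
\beta=\sqrt{1-M^2/\hat s}\to0,\qquad M=2m_t+m_H .
\]
Ju and Yang~\cite{JY} derived the factorization of soft and Coulomb effects in this
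limit and resummed both at NLL$'$. At the threshold defined by the $\tth$ invariant
mass, soft logarithms are known at NNLL~\cite{NNLL}, which is also the accuracy of
the reference prediction~\cite{SOTA}. For that threshold the two-loop soft
function~\cite{QQV} and the three-loop antisymmetric tripole~\cite{tripole} have
become available, but the three-loop anomalous dimension with two massive legs is
still incomplete.

The closest work beyond NNLL concerns $t\bar t$ production. Piclum and
Schwinn~\cite{PS} constructed a partial N$^3$LL resummation at the absolute
threshold, in which the three-loop massive soft anomalous dimension was left as an
unknown. Since then, Br\"user, Liu and Stahlhofen~\cite{BLS} and Liu and
Schalch~\cite{LS} have found the three-loop anomalous dimension for one massive and
two massless partons; see~\cite{GZ} for any number of massless partons.

In this paper we use these results to raise the soft gluon exponent of~\cite{KMST}
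by two logarithmic orders. To our knowledge this is one order beyond any existing
exponent for $\tth$. No new loop integrals are needed. The main steps are a relation
between the threshold soft function and the jet function of a boosted heavy quark,
and the evaluation of the three-parton correlation at threshold. We then extend the
combined soft and Coulomb resummation of~\cite{JY} to NNLL. We show that the recoil
against the Higgs boson produces no additional logarithm at NNLO, which fixes all
singular terms at that order.

Throughout, N$^3$LL refers to the soft gluon factor. A complete N$^3$LL cross section
needs further ingredients, listed at the end of section~\ref{s:pred}. We treat the top
quark as stable and work at lowest order in the Yukawa coupling.

\section{Resummation for a heavy quark pair and a colour singlet beyond NNLL}
\label{s:res}

We take Mellin moments of the partonic cross section in $\hat\rho=1-\beta^2$ and write
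\[
a=\frac{\as}{4\pi},\qquad \bar N=Ne^{\gamma_E},\qquad
L=2\ln\frac{\mu\bar N}{M},\qquad T_f=T_Fn_f .
\]
The coupling obeys $da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3-\dots$, with
$\beta_0=\frac{11}3C_A-\frac43T_f$ and
$\beta_1=\frac{34}3C_A^2-\frac{20}3C_AT_f-4C_FT_f$. Four channels $I$ are present at
Born level: $q\bar q\to\mathbf 8$ and $gg\to\mathbf 1,\mathbf 8_S,\mathbf 8_A$. We denote the
Casimir of an incoming parton by $C_i$ and that of the top pair by $C_I\in\{0,C_A\}$.

Our starting point is the factorization formula of~\cite{JY}, which extends that
of~\cite{BFS1,BFS2}. With $E=\sqrt{\hat s}-M$ it reads
\begin{equation}
\hat\sigma\propto\sum_IH_I\int d^3p\int d\omega\;
J_I\Big(E-\frac\omega2-\frac{p^2}{2m_H}-\frac{p^2}{4m_t}\Big)\,S_I(\omega).
\label{fact}
\end{equation}
Here $H_I$ is the hard function, $p$ the Higgs momentum and $J_I$ the spectral density
of the non-relativistic pair at zero separation. The soft function $S_I$ describes
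radiation of energy $\omega/2$ from two incoming lightlike Wilson lines, labelled 1
and 2, and one outgoing line at rest, labelled 3. Corrections of relative order
$\beta$ vanish in the total cross section~\cite{JY}.

At large $N$ the Mellin transform is a Laplace transform in $E$ with parameter
$\tau=2N/M$. The convolution in \eqref{fact} becomes a product. The Gaussian integral
over $p$ and the free spectral density each give $\tau^{-3/2}$, which reproduces the
Born behaviour $N^{-3}$. Normalizing all other factors to one at lowest order, we get
\begin{equation}
\hat\sigma^{\rm res}_N=\sum_I\hat\sigma^{(0)}_{I,N}\,H_I\,\tilde s_I(L)\,\cJ_I(N)
=\sum_I\hat\sigma^{(0)}_{I,N}\,\mathcal C_I\,\Delta^i_N\Delta^j_N
\Delta^{\rm int}_{I,N}\,\cJ_I(N).
\label{res}
\end{equation}
The second form is that of~\cite{KMST}, with the Coulomb factor $\cJ_I$ taken out of
the $N$-independent coefficient $\mathcal C_I$. The radiative factors are
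\begin{align}
\ln\Delta^i_N&=\int_0^1dz\,\frac{z^{N-1}-1}{1-z}
\int_{\mu_F^2}^{M^2(1-z)^2}\frac{dq^2}{q^2}A_i(a(q^2)),\nn\\
\ln\Delta^{\rm int}_{I,N}&=\int_0^1dz\,\frac{z^{N-1}-1}{1-z}\,
\big[D_i^{\rm sing}+D_I\big]\big(a(M^2(1-z)^2)\big).
\label{Delta}
\end{align}
The N$^3$LL terms of the exponent are $a^n\ln^{n-2}N$. They require $A_i$ to four
loops~\cite{cusp}, the Drell--Yan or Higgs coefficient $D_i^{\rm sing}$ to three
loops~\cite{DY3}, and the final-state coefficient $D_I=\sum_na^nD_I^{(n)}$ to three
loops. The latter vanishes for the singlet. For the octets, the first two orders are
known~\cite{BFS1,CMS}:
\begin{equation}
D_I^{(1)}=-4C_A,\qquad
D_I^{(2)}=C_A\Big[C_A\Big(-\frac{460}9+\frac{4\pi^2}3-8\zeta_3\Big)+\frac{176}9T_f\Big].
\label{D12}
\end{equation}
Our result for the third order is
\begin{align}
D_I^{(3)}={}&C_A^3\Big(-\frac{82510}{81}+\frac{1312\pi^2}{27}-\frac{160}9\zeta_3
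-\frac{55\pi^4}{27}-\frac{8\pi^2}3\zeta_3+72\zeta_5\Big)\nn\\
&+C_A^2T_f\Big(\frac{59704}{81}-\frac{256\pi^2}9+\frac{512}9\zeta_3
+\frac{52\pi^4}{135}\Big)+C_AC_FT_f\Big(\frac{316}3-64\zeta_3\Big)\nn\\
&+C_AT_f^2\Big(-\frac{10048}{81}+\frac{128\pi^2}{27}\Big)+4\lambda_I\,\cF(1),
\label{D3}
\end{align}
with
\begin{equation}
\lambda_{q\bar q,\mathbf 8}=-\frac{N_c}4,\qquad
\lambda_{gg,\mathbf 8_S}=0,\qquad
\lambda_{gg,\mathbf 8_A}=-\frac{3N_c}2
\label{lambda}
\end{equation}
and
\begin{equation}
\cF(1)=128\zeta_2\zeta_3-176\zeta_5+72\zeta_4+64\zeta_2\ln^22-\frac{32}3\ln^42
-256\,{\rm Li}_4(\tfrac12)\simeq64.166 .
\label{F1}
\end{equation}
No mass enters these coefficients, so they also apply to $t\bar t$, $t\bar tW$ and
$t\bar tZ$ production at the absolute threshold.

To derive them, we first reduce the colour structure of the soft function, allowing
arbitrary representations on the three lines. By non-abelian
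exponentiation~\cite{GSW}, $\ln\tilde s$ contains only connected colour factors. For
three lines and up to three loops these are~\cite{LS} $\T_i\cdot\T_j$,
$if^{abc}\T_1^a\T_2^b\T_3^c$, $\cT_{iikk}$ and $\cT_{ijkk}$, where
\[
\cT_{ijkl}=f^{ade}f^{bce}\,(\T_i^a\T_j^b\T_k^c\T_l^d)_+
\]
and $(\dots)_+$ is the symmetrized product. Colour conservation,
$\T_1+\T_2+\T_3=0$, turns the first structure into Casimirs and removes the second.
For distinct $i,j,k$ it also gives
\[
\cT_{ijkk}=-\cT_{iikk}-\frac{C_A^2}8\,\T_i\cdot\T_k .
\]
The right-hand side is symmetric in $i$ and $k$. Hence all $\cT_{ijkk}$ coincide, and
$\cT_{1233}$ is the only structure besides the Casimirs. Using the symmetry between
the two beams, we can therefore write
\begin{equation}
\ln\tilde s=(C_1+C_2)\,w+C_3\,(b-w)+a^3\,\cT_{1233}\,w_T+O(a^4),
\label{decomp}
\end{equation}
where $w$, $b$ and $w_T$ are functions of $L$ that do not depend on the representations.

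Two of these functions follow from special cases in which $\cT_{1233}=0$. If line 3 is
colourless, $e^{2C_1w}$ is the Drell--Yan or Higgs soft function. If line 2 is
colourless, the soft function is $e^{C_3b}$. In that case its Fourier transform in the
energy is a single Wilson line along
\[
-\infty\,n\;\to\;0\;\to\;\ell u\;\to\;\ell u-\infty\,n,\qquad
u=(1,\vec0),\quad n^2=0,\quad n\cdot u=1,\quad\ell>0,
\]
because the timelike lines of the amplitude and its conjugate cancel after the time
$\ell$. Any two timelike-separated points of this path occur in chronological order.
Indeed, their separation has the form $xu+yn$ with $x\ge0$, and $x^2+2xy>0$ implies
$x+y>0$. The correlator is thus time ordered. It is invariant under the inversion
$x^\mu\to\ell u^\mu-x^\mu$ and under charge conjugation, which reverses the path.
Together these map the path to the one with $n\to-n$, which defines the jet function of
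a boosted heavy quark~\cite{JSS}. So $e^{C_Fb}$ is that jet function in position space,
with the logarithm of~\cite{JSS} equal to $L/2$.

This relation can be tested at two loops. The results of~\cite{DY2} and~\cite{JSS} at
$L=0$ are
\begin{align*}
w&=\frac{\pi^2}6a+a^2\Big[C_A\Big(\frac{1214}{81}+\frac{67\pi^2}{108}
-\frac{11}9\zeta_3-\frac{\pi^4}6\Big)
+T_f\Big(-\frac{328}{81}-\frac{5\pi^2}{27}+\frac49\zeta_3\Big)\Big],\\
b&=\Big(4+\frac{\pi^2}6\Big)a+a^2\Big[\beta_0\Big(\frac{562}{27}+\frac{5\pi^2}{36}
-\frac{\zeta_3}3\Big)
+C_A\Big(-\frac{88}{27}+\frac{7\pi^2}9-10\zeta_3-\frac{17\pi^4}{180}\Big)\Big].
\end{align*}
Their difference $\phi(a)=\phi_1a+\phi_2a^2+\dots$ has the coefficients
\begin{equation}
\phi_1=4,\qquad
\phi_2=C_A\Big(\frac{1568}{27}+\frac{2\pi^2}3-10\zeta_3+\frac{13\pi^4}{180}\Big)
-\frac{640}{27}T_f .
\label{phi}
\end{equation}
After exponentiation this agrees term by term with the direct calculation of the octet
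soft function by Czakon and Fiedler~\cite{CF}, as quoted in~\cite{PS}.

Next we compute the eigenvalues $\lambda_I$ of $\cT_{1233}$. Let
$(F^a)_{bc}=-if^{abc}$, $(\mathsf D^a)_{bc}=d^{abc}$ and $k=(N_c^2-4)/N_c$. The channels
$q\bar q$, $\mathbf 8_A$ and $\mathbf 8_S$ correspond to the matrices $c^x=t^x$, $F^x$ and
$\mathsf D^x$. The incoming generators act on them as $\T_1^a\T_2^b\,c=-T^acT^b$, with
$T=t$ for quarks and $T=F$ for gluons. Inserting $\T_3=F$ gives
\begin{align}
(\cT_{1233}\,c)^x&=-\tfrac12{\rm Tr}\big(F^aF^b\{F^x,F^y\}\big)\,T^ac^yT^b\nn\\
&=-\Big[\delta^{ab}\delta^{xy}
+\tfrac12(\delta^{ax}\delta^{by}+\delta^{ay}\delta^{bx})
+\tfrac{N_c}4d^{abe}d^{xye}\Big]T^ac^yT^b ,
\label{colour}
\end{align}
where we use standard SU($N_c$) identities~\cite{Haber}. The first term equals
$(N_c/2-C_i)c^x$. The second equals $-C_ic^x$ for $c=t,F$, and vanishes for
$c=\mathsf D$ because $\mathsf D^yF^y=0$. For the third, $[T^a,c^y]=if^{ayz}c^z$ implies
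$d^{abe}[T^a,[T^b,c^y]]=\frac{N_c}2d^{eyz}c^z$, and therefore
\[
-2d^{abe}T^ac^yT^b=\tfrac{N_c}2d^{eyz}c^z-\{d^{abe}T^aT^b,c^y\}.
\]
We now insert $d^{abe}t^at^b=\frac k2t^e$ and $d^{abe}F^aF^b=\frac{N_c}2\mathsf D^e$, together with
\[
d^{xye}\{t^e,t^y\}=k\,t^x,\qquad d^{xye}\{\mathsf D^e,F^y\}=kF^x,\qquad
d^{xye}\{\mathsf D^e,\mathsf D^y\}=\frac{N_c^2-12}{N_c}\mathsf D^x .
\]
The third term then has the eigenvalues $k/4$, $0$ and $N_c/2$. The three sums are
\[
\frac1{2N_c}-C_F+\frac k4=-\frac{N_c}4,\qquad
-\frac{N_c}2-N_c=-\frac{3N_c}2,\qquad
-\frac{N_c}2+\frac{N_c}2=0,
\]
which proves \eqref{lambda}. The first two colour factors also occur for three massless
partons, cf.~\cite{LSt}.

The vanishing of the last eigenvalue gives more than the logarithms. By
\eqref{decomp},
\begin{equation}
\tilde s_{gg,\mathbf 8_S}=\exp\big[C_A(w+b)\big]+O(a^4).
\label{s8S}
\end{equation}
Both $w$~\cite{soft3} and $b$~\cite{jet3} are known to three loops. Eq.~\eqref{s8S} thus
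determines the three-loop soft function of this channel completely, including the
constant needed at N$^3$LL$'$.

For the other channels we need the scale dependence of $w_T$. The amplitude for two
massless partons and one massive parton has, through three loops, the anomalous
dimension~\cite{LS}
\begin{align}
\mathbf\Gamma={}&\gamma_{\rm cusp}\Big[\T_1\cdot\T_2\ln\frac{\mu^2}{-\hat s}
+\sum_{j=1,2}\T_j\cdot\T_3\ln\frac\mu{2u\cdot p_j}\Big]+2\gamma^i+C_3\gamma^Q
+2a^3\,\cT_{1233}\,\cF(r),
\label{Gamma}
\end{align}
with $r=p_1\cdot p_2/(2\,u\cdot p_1\,u\cdot p_2)$. Only its real part matters here. In
$\gamma^Q=\sum_n\gamma^Q_na^{n+1}$ we have removed the overall Casimir, so
that~\cite{BLS}
\begin{align}
\gamma_0^Q={}&-2,\qquad
\gamma_1^Q=C_A\Big(-\frac{98}9+\frac{2\pi^2}3-4\zeta_3\Big)+\frac{40}9T_f,\nn\\
\gamma_2^Q={}&C_A^2\Big(-\frac{343}9+\frac{304\pi^2}{27}-\frac{740}9\zeta_3
-\frac{22\pi^4}{45}-\frac{4\pi^2}3\zeta_3+36\zeta_5\Big)\nn\\
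&+C_AT_f\Big(\frac{356}{27}-\frac{80\pi^2}{27}+\frac{496}9\zeta_3\Big)
+C_FT_f\Big(\frac{110}3-32\zeta_3\Big)+\frac{32}{27}T_f^2 .
\label{gQ}
\end{align}
The function $\cF$ was extracted in~\cite{LS} from a soft function that coincides with
ours at $r=1$. Eq.~(15) of that paper expresses it through harmonic polylogarithms of
$x=\sqrt r$. With $\frac{dx}{1-x}-\frac{dx}{1+x}=\frac{dr}{1-r}$ and
$\frac{dx}x=\frac{dr}{2r}$ it becomes
\begin{align}
\cF(r)={}&48(\zeta_5+2\zeta_2\zeta_3)-16H_{1,0,0,0}+64(\zeta_2+\zeta_3)H_{1,0}
-32\zeta_2(H_{2,0}+H_{1,0,0})\nn\\
&+16(H_{2,0,0,0}+H_{1,0,0,0,0})+32U+128V,\label{Fr}\\
U={}&H_{1,2,0,0}-3\zeta_4H_1,\qquad
V=H_{-1,1,0,0}(x)+H_{1,-1,0,0}(x)-\tfrac34\zeta_3H_1,\nn
\end{align}
where the argument is $r$ unless shown.

At threshold $2u\cdot p_j=\sqrt{\hat s}$, so $r=1$. There
$H_{1,0}=-\zeta_2$, $H_{1,0,0}=\zeta_3$, $H_{1,0,0,0}=-\zeta_4$, $H_{1,0,0,0,0}=\zeta_5$,
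$H_{2,0}=-2\zeta_3$ and $H_{2,0,0,0}=-4\zeta_5$. The terms of \eqref{Fr} without $U$ and
$V$ add up to $64\zeta_2\zeta_3-144\zeta_4$. The logarithmic divergences within $U$ and
$V$ cancel, since $H_{2,0,0}(1)=3\zeta_4$ and $H_{-1,0,0}(1)=\frac34\zeta_3$. Integration
by parts gives
\begin{align*}
U(1)&=-\int_0^1\frac{dy}yH_1(y)H_{1,0,0}(y)
=-\zeta_2\zeta_3+\sum_{m>n\ge1}\frac1{m^3n^2}=2\zeta_2\zeta_3-\frac{11}2\zeta_5,\\
V(1)&=\frac74\zeta_3\ln2+\frac12(I_--I_+),\qquad
I_\pm=\int_0^1dy\,\frac{\ln^2y\,\ln(1\pm y)}{1\mp y}.
\end{align*}
The remaining integrals are standard Euler sums,
\[
I_+=\tfrac72\zeta_3\ln2-\tfrac{19}8\zeta_4,\qquad
I_-=\zeta_4+\zeta_2\ln^22-\tfrac16\ln^42-4\,{\rm Li}_4(\tfrac12).
\]
Adding all terms yields \eqref{F1}.

We can now obtain $D_I$. Let $R_I$ be the ratio of an octet soft function to the singlet
one with the same incoming partons. At threshold the real part of the square bracket in
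\eqref{Gamma} is $-C_i\ln(\mu^2/\hat s)$, whatever the value of $C_3$. The cross section
for producing a single heavy particle is independent of $\mu$, and the evolution of the
parton densities cancels in the ratio. It follows that
\[
\frac{d\ln R_I}{d\ln\mu}=-2\gamma_I,\qquad
\gamma_I=C_A\gamma^Q+2\lambda_I\cF(1)\,a^3+O(a^4).
\]
Being a difference of hard anomalous dimensions, $\gamma_I$ is independent of $N$ at all
orders. To the required accuracy the solution is
\begin{equation}
\ln R_I=C_A\,\phi\big(a(M^2/\bar N^2)\big)
-\int_{M^2/\bar N^2}^{\mu^2}\frac{dq^2}{q^2}\,\gamma_I\big(a(q^2)\big).
\label{R}
\end{equation}
Write $\partial=d/d\ln q^2$. At large $N$, the derivative of the $D_I$ term of
\eqref{Delta} with respect to $\ln N$ is
\[
-\int_0^\infty dy\,e^{-y}D_I\big(a(M^2y^2/N^2)\big)
=-e^{2\gamma_E\partial}\,\Gamma(1+2\partial)\,D_I\Big|_{q=M/\bar N}.
\]
Equating this to the derivative of \eqref{R} gives
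$(1+2\zeta_2\partial^2+\dots)D_I=2\gamma_I+2C_A\partial\phi$. The first two orders
reproduce \eqref{D12}. The third is
\begin{equation}
D_I^{(3)}=C_A\big[2\gamma_2^Q-2\beta_1\phi_1-4\beta_0\phi_2+16\zeta_2\beta_0^2\big]
+4\lambda_I\cF(1),
\end{equation}
which becomes \eqref{D3} on inserting \eqref{phi} and \eqref{gQ}.

The highest powers of $n_f$ can be checked separately. For a gluon of virtuality $q^2$
and energy $q_0$, the part of the emission rate proportional to $C_I$ is the massless
one times $\sqrt{1-q^2/q_0^2}$. The dispersive representation of the quark bubble chain
then gives
\[
D_I^{(n+1)}=-4C_A\beta_0^nB^{(n)}(0),\qquad
B(z)=\frac{e^{5z/3}\,\Gamma(1-z)}{\Gamma(1+z)\Gamma(2-2z)},\qquad\beta_0\to-\tfrac43T_f .
\]
The values $B'(0)=\frac{11}3$ and $B''(0)=\frac{157}9-\frac{2\pi^2}3$ agree with
\eqref{D12} and \eqref{D3}.

It remains to specify the Coulomb factor. As the Laplace transform of a spectral
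density, it is a Euclidean propagator at the origin,
\begin{equation}
\cJ_I=\Big(\frac{4\pi\tau}{m_t}\Big)^{3/2}\langle\vec0|e^{-\tau\mathcal H_I}|\vec0\rangle,
\qquad
\mathcal H_I=\frac{\vec q^{\,2}}{m_t}-\frac{\kappa_I\as}{|\vec x|}
\Big[1+a\big(a_1+2\beta_0\ln(\mu e^{\gamma_E}|\vec x|)\big)\Big],
\label{J}
\end{equation}
with $\kappa_I=C_F-C_I/2$ and $a_1=\frac{31}9C_A-\frac{20}9T_f$. For the leading
potential, the Green function at the origin is, up to a constant~\cite{BFS2},
\[
G=-\frac{m_t^2}{4\pi}\Big\{\chi+\kappa_I\as\Big[\ln\chi
+\psi\Big(1-\frac{\kappa_I\as}{2\chi}\Big)\Big]\Big\},\qquad\chi=\sqrt{-E/m_t}.
\]
We expand $\psi$ at large $-E$, where the series converges, and invert term by term with
$(-E)^{-z}\to\tau^{z-1}/\Gamma(z)$. The result is
\begin{equation}
\cJ_I^{\rm LO}=1+2\sqrt\pi\,y+4\sqrt\pi\sum_{n\ge2}
\frac{\zeta_n\,y^n}{\Gamma\big(\frac{n-1}2\big)},\qquad
y=\kappa_I\as\sqrt{\frac{m_tN}{2M}} .
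\label{JLO}
\end{equation}
This is the familiar series for the Coulomb density matrix at the origin. It converges
for all $y$ and includes the bound states. The single insertion of the one-loop
potential in \eqref{J} is the Laplace transform of the NLO potential function given in
closed form in~\cite{BFKS}. For one exchange, that insertion supplies the factor
$1+a[a_1-\beta_0\ln(4m_tE/\mu^2)]$, and the transform replaces $4m_tE$ by $2m_tM/\bar N$.

Finally, the non-Coulomb potentials multiply the spectral density of an S-wave pair at
rest by $1+\xi_I\as^2\ln\beta_{t\bar t}$, where $\beta_{t\bar t}$ is the top velocity
and~\cite{BCFMS,BCF}
\begin{equation}
\xi_I=-\kappa_I\Big[C_A+2\kappa_I(1+\nu_S)-\tfrac12\delta_{\rm ann}\Big].
\label{xi}
\end{equation}
Here $\nu_S=0$ for spin 0 and $\nu_S=-\frac23$ for spin 1. The annihilation term
$\delta_{\rm ann}$ is 1 for a spin-1 octet and 0 otherwise. We show in the next section
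that recoil leaves this logarithm unchanged. It is included by multiplying $\cJ_I$ by
$1-\frac12\xi_I\as^2\ln N$. With the one-loop hard function of~\cite{JY},
eq.~\eqref{res} then has NNLL accuracy in the combined soft and Coulomb counting
of~\cite{BFKS}. As in that work, the non-Coulomb logarithm is kept at fixed order.

\section{Predictions for the $pp\to\tth$ process near threshold}
\label{s:pred}

The resummed moments can be matched to an NNLO calculation through
\begin{equation}
\sigma=\sigma^{\rm NNLO}+\sum_{ij}\int\frac{dN}{2\pi i}\Big(\frac{M^2}S\Big)^{-N}
f_i^{(N+1)}f_j^{(N+1)}
\Big[\hat\sigma^{\rm res}_N-\hat\sigma^{\rm res}_N\big|_{\rm NNLO}\Big],
\end{equation}
where $\sqrt S$ is the collider energy, $f_i^{(N)}$ are the moments of the parton
densities and the contour is that of~\cite{MP}. We now work out the NNLO expansion and
show that it contains all singular terms of the exact correction.

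Since the two gluonic octets behave differently, we need their separate Born weights.
With $\delta=4m_t^2-m_H^2$, the threshold rates of~\cite{JY} for the singlet and the
summed octet are in the ratio
$\delta^2:[9(m_H^4-4m_H^2m_t^2+8m_t^4)-2\delta^2]$. At tree level, $\mathbf 1$ and
$\mathbf 8_S$ both come from $\{t^a,t^b\}=\delta^{ab}/N_c+d^{abc}t^c$, so their ratio is
$2:(N_c^2-4)$. Subtracting, we find for $N_c=3$
\begin{equation}
\hat\sigma^{(0)}_{\mathbf 1}:\hat\sigma^{(0)}_{\mathbf 8_S}:\hat\sigma^{(0)}_{\mathbf 8_A}
=2\delta^2:5\delta^2:9m_H^4 .
\label{born}
\end{equation}
For $m_t=173$~GeV and $m_H=125$~GeV the fractions are 28\%, 69\% and 3\%. In contrast to
$t\bar t$ production, the antisymmetric octet is present at leading power. The Higgs
boson is even under charge conjugation, so the S-wave pair has spin 0 in the channels
$\mathbf 1$ and $\mathbf 8_S$ and spin 1 in $\mathbf 8_A$ and $q\bar q$. Eq.~\eqref{xi} gives
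\[
\xi_{\mathbf 1}=-\frac{68}9,\qquad\xi_{\mathbf 8_S}=\frac49,\qquad
\xi_{\mathbf 8_A}=\xi_{q\bar q}=\frac{43}{108}.
\]

Ju and Yang observed that new, recoil-dependent interactions appear at relative order
$\beta^2$~\cite{JY}. Two Coulomb exchanges can compensate this suppression, so we must
check whether they produce a term $\as^2\ln\beta$. Corrections of order $\beta$ vanish,
and those of order $\beta^3$ cannot be compensated at two loops.

A correction of order $\beta^2$ survives only if both powers of $\as$ are spent on the
potential interaction within the pair. No coupling is then left for real radiation or
for an exchange with the beams. The contribution is therefore a spectral function of
the pair, contracted with tree-level production amplitudes and integrated over the
Higgs momentum. This spectral function is Lorentz covariant and can be evaluated in the
rest frame of the pair, where the potentials do not depend on the recoil. The recoil
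remains only in the tree amplitudes and the phase space, which are power series in the
three-momenta.

The leading term of this series multiplies the S-wave spectral density, with its
logarithm \eqref{xi}. Linear terms vanish on angular integration. Quadratic terms
multiply the pure Coulomb factors of S and P waves,
\[
\frac X{1-e^{-X}},\qquad\Big(1+\frac{X^2}{4\pi^2}\Big)\frac X{1-e^{-X}},\qquad
X=\frac{\pi\kappa_I\as}{\beta_{t\bar t}},
\]
whose expansions contain no logarithm. In the remaining integral we have
\[
\beta_{t\bar t}=v\sqrt z,\qquad v=\beta\sqrt{M/(2m_t)},
\]
with the weight $\sqrt{z(1-z)}$ on $0<z<1$. The strongest singularity at this order,
$1/z$, is integrable against this weight, so the endpoints produce no logarithm either.
Hence the recoil corrections affect only the constant at NNLO, and the singular terms
are those of \eqref{res}.

To expand \eqref{res} we set $\mu_F=\mu_R=M$ and write $H_I=1+a\,h_I+\dots$. Through two
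loops the soft function obeys
\[
\frac{d\ln\tilde s_I}{d\ln\mu}=8C_i\,a(1+Ka)L-2C_i\gamma_1^Wa^2-2C_I\gamma^Q,
\]
with~\cite{DY2}
\[
K=C_A\Big(\frac{67}9-\frac{\pi^2}3\Big)-\frac{20}9T_f,\qquad
\gamma_1^W=C_A\Big(-\frac{808}{27}+\frac{11\pi^2}9+28\zeta_3\Big)
+T_f\Big(\frac{224}{27}-\frac{4\pi^2}9\Big).
\]
Its one-loop constant is $c_I=C_i\pi^2/3+4C_I$. With $g_I=h_I+c_I$, integration gives
\[
H_I\tilde s_I=1+a\,(2C_iL^2+2C_IL+g_I)+a^2\Big(\sum_{n=1}^4p_nL^n+{\rm const}\Big),
\]
where
\begin{align}
p_4&=2C_i^2,& p_2&=2C_I^2+\beta_0C_I+2C_i(g_I+K),\nn\\
p_3&=4C_iC_I+\tfrac23\beta_0C_i,&
p_1&=2C_Ig_I+\beta_0c_I-C_i\gamma_1^W-C_I\gamma_1^Q .
\end{align}
To the same order,
\[
\cJ_I=1+2\sqrt\pi\,y\Big[1+a\Big(a_1+\frac{\beta_0}2L+\beta_0\ln\frac M{2m_t}\Big)\Big]
+\frac{2\pi^2}3y^2-\frac12\xi_I\as^2\ln N .
\]
Relative to the Born term, the inverse Mellin transform acts as
\begin{equation}
N^{n/2}e^{zL}\;\to\;\beta^{-n-4z}\,e^{2\gamma_Ez}\,\frac{\Gamma(3)}{\Gamma(\nu-2z)},
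\qquad\nu=3-\frac n2 .
\label{inv}
\end{equation}
Apart from the factor $2\beta^{-n}/\Gamma(\nu)$, the powers of $L$ thus become moments
with the cumulants $\Lambda=-4\ln\beta+2\gamma_E+2\psi(\nu)$, $k_2=-4\psi'(\nu)$ and
$k_3=8\psi''(\nu)$. For $n=0$ and $n=1$ (primed) these are
\begin{align*}
\Lambda&=3-4\ln\beta,& k_2&=5-\tfrac23\pi^2,& k_3&=18-16\zeta_3,\\
\Lambda'&=\tfrac{16}3-4\ln(2\beta),& k_2'&=\tfrac{160}9-2\pi^2 .
\end{align*}
Writing $\hat\sigma_I=\hat\sigma_I^{(0)}(1+a\,\sigma_I^{(1)}+a^2\sigma_I^{(2)}+\dots)$, we obtain
\begin{align}
\sigma_I^{(1)}={}&\frac{32\pi\kappa_I}{3v}+2C_i(\Lambda^2+k_2)+2C_I\Lambda+g_I+o(1),\\
\sigma_I^{(2)}={}&\frac{16\pi^4\kappa_I^2}{3v^2}
+\frac{32\pi\kappa_I}{3v}\Big[2C_i(\Lambda'^2+k_2')+\Big(2C_I+\frac{\beta_0}2\Big)\Lambda'
+g_I+a_1+\beta_0\ln\frac M{2m_t}\Big]\nn\\
&+p_4\Lambda^4+p_3\Lambda^3+(p_2+6k_2p_4)\Lambda^2+(p_1+3k_2p_3+4k_3p_4)\Lambda\nn\\
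&+16\pi^2\xi_I\ln\beta+O(1).
\label{NNLO}
\end{align}
This is the $\tth$ counterpart of the $t\bar t$ expansion of~\cite{BCFMS}. Its purely
logarithmic terms are listed in table~\ref{tab}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|rrrr|}
\hline
channel&$\ln^4\beta$&$\ln^3\beta$&$\ln^2\beta$&$\ln\beta$\\
\hline
$q\bar q,\ \mathbf 8$&$910.2$&$-4190.8$&$7468.0+\frac{128}3h_I$&$-5886.4-88h_I$\\
$gg,\ \mathbf 1$&$4608$&$-14805.3$&$16640.9+96h_I$&$-7917.5-144h_I$\\
$gg,\ \mathbf 8_S$&$4608$&$-17109.3$&$23632.9+96h_I$&$-13659.5-168h_I$\\
$gg,\ \mathbf 8_A$&$4608$&$-17109.3$&$23632.9+96h_I$&$-13666.8-168h_I$\\
\hline
\end{tabular}
\caption{Coefficients of the terms of $\sigma_I^{(2)}$ without inverse powers of $v$, for
$n_f=5$ and $\mu_F=\mu_R=M$.}
\label{tab}
\end{table}

The coefficient of $h_I$ in \eqref{NNLO} is the same for $\mathbf 8_S$ and $\mathbf 8_A$, so
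only their Born-weighted average is needed. For $m_t=173.5$~GeV and $m_H=125.09$~GeV,
ref.~\cite{JY} gives $h=4.93$ for $q\bar q$, $37.0$ for the gluonic singlet and $23.8$
for this average. No singular term of the summed cross section is therefore left
undetermined.

As a check, the same steps can be applied to $t\bar t$ production. One replaces 3 by
$\frac32$ in \eqref{inv}, sets $M=2m_t$ and $\mu=m_t$, and takes $h_I$ from~\cite{PS}. The
coefficient of $a^2\ln\beta$, which depends on every $p_n$ and on $\xi_I$, comes out as
$515.40$ for $q\bar q$ and $2456.7$ for $gg$. These are the known values~\cite{BCFMS,BCF}.

Beyond NNLO, eqs.~\eqref{JLO} and \eqref{inv} give the leading third-order singularity
$2\zeta_3(\kappa_I\as/v)^3$. It is absent from the expansion of the Sommerfeld factor.
It arises from the $\as^3\delta(E)$ term discussed in~\cite{BRF}, which the Higgs phase
space turns into an ordinary power of $\beta$.

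In the soft exponent, eqs.~\eqref{D12} and \eqref{D3} give for $n_f=5$
\begin{equation}
D_I=-3\,\frac\as\pi-17.59\Big(\frac\as\pi\Big)^2-\Big(\frac\as\pi\Big)^3\times
\begin{cases}
125.5,&q\bar q,\ \mathbf 8,\\
122.5,&gg,\ \mathbf 8_S,\\
140.6,&gg,\ \mathbf 8_A.
\end{cases}
\end{equation}
Integrating with the running coupling, the new coefficient adds to
$\ln\Delta^{\rm int}_{I,N}$ the N$^3$LL tower
\begin{equation}
-\frac{a^2D_I^{(3)}}{4\beta_0}\Big[\frac1{(1-2\beta_0a\ln N)^2}-1\Big],\qquad a=a(M^2).
\end{equation}
For $\as=0.1$ its first term is about $4\times10^{-3}\ln N$. The difference between the
two gluonic octets is about $6\times10^{-4}\ln N$.

These results do not amount to a complete N$^3$LL cross section. That would also need
the two-loop hard coefficients at threshold, the logarithms of the non-relativistic
sector from order $\as^3$ on, and the products of power-suppressed radiation with
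Coulomb singularities~\cite{PS}. We have not evaluated hadronic cross sections. Since
the Born rate vanishes as $\beta^4$, the absolute threshold carries only a small part
of the LHC rate, and our formulae do not replace the prediction of~\cite{SOTA}.

\section{Summary}

We have obtained the soft gluon exponent for $pp\to\tth$ at the absolute threshold
through N$^3$LL. Its new ingredient is the three-loop coefficient \eqref{D3}. Up to two
loops, the final-state coefficient depends only on the Casimir of the top pair. At three
loops it also depends on how the colour is coupled to the incoming partons. This
correlation vanishes for the symmetric octet, whose three-loop soft function is fixed by
\eqref{s8S}. We have also combined soft and Coulomb resummation at NNLL and derived the
singular NNLO terms \eqref{NNLO}, which provide an analytic test for exact NNLO
calculations of this process.

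\end{document}
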